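\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Decomposable zero-cycles on anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth anticanonical divisor in a Fano manifold $X$. One expects all products of two cycles of complementary positive codimensions on $Y$ to be proportional in $\mathrm{CH}_0(Y)_\Q$. Assume that the quantum period of $X$ is maximally unipotent, as it is whenever $X$ has a Laurent polynomial mirror with nonnegative coefficients. We prove the expected statement in continuous $\ell$-adic cohomology. We prove it in the Chow group itself if $X$ has finite-dimensional motive or is the zero locus of a globally generated homogeneous bundle. There is no restriction on the dimension or on the Picard number. The proof applies monodromy to a quadratic relation between hypergeometric series with coefficients in the Chow ring.
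\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective variety of dimension at least two with trivial canonical bundle has an enormous group of zero-cycles. Its \emph{decomposable} zero-cycles, the combinations of products of cycles of positive codimension, behave quite differently. Beauville and Voisin \cite{BV} discovered that on a K3 surface they are all multiples of one canonical class. Their theorem, and its extension by Voisin \cite{Voi}, lead to the following problem.

\begin{question}\label{q:BV}
Let $Y$ be a Calabi--Yau manifold of dimension $n$ with $h^{p,0}(Y)=0$ for $0<p<n$. Do the products $\mathrm{CH}^p(Y)\cdot \mathrm{CH}^{n-p}(Y)$, for $0<p<n$, span a line in $\mathrm{CH}_0(Y)_\Q$?
\end{question}

In higher dimension, the earlier answers closest to this paper are of two kinds.
\begin{enumerate}
\item The ambient space is a projective space. Voisin \cite{Voi} treated hypersurfaces by decomposing the small diagonal with the help of collinear triples of points. Fu \cite{Fu} extended this to complete intersections, and Laterveer and Vial \cite{LV} to hypersurfaces that are quotient varieties.
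\item The ambient space is homogeneous. For hypersurfaces, Bazhov \cite{Baz} constructed a canonical zero-cycle and proved that every product of $n$ divisors is a multiple of it.
\end{enumerate}
In both cases the Chow ring of the ambient space injects into cohomology. A general Fano manifold $X$ has many homologically trivial cycles, and its homologically trivial $1$-cycles need not restrict to zero on an anticanonical divisor. So it is not enough to show that decomposable zero-cycles come from $X$. Our aim is to treat this situation. We use rational curves of all degrees at once, and we obtain the vanishing from the \emph{monodromy} of their generating series.

\subsection{Main theorem}
Let $X$ be a complex Fano manifold of dimension $n+1\geq 3$, and let $i:Y\to X$ be a smooth anticanonical divisor. Write $h$ for $c_1(X)$ and for its restriction to $Y$, and put
$$o_Y:=h^n/\deg(h^n)\in \mathrm{CH}_0(Y)_\Q .$$
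Let $\M_{0,m}(X,k)$ be the space of genus zero stable maps of anticanonical degree $k$. The \emph{regularized quantum period} of $X$ \cite{CCGGK} is
$$\Pi(q):=1+\sum_{k\geq 2}k!\,q^k\int_{[\M_{0,1}(X,k)]^{\vir}}\psi^{k-2}\,\ev^*[\mathrm{pt}] .$$
It converges near $0$, and each of its analytic continuations is $O(|\log q|^n)$ as $q\to 0^+$; see \S\ref{subsec:ode}.

\begin{definition}\label{def:mum}
We call $X$ \emph{maximally unipotent} if $\Pi$ can be continued analytically along some path to a function on an interval $(0,\varepsilon)$ that is not $O(|\log q|^{n-1})$ as $q\to0^+$.
\end{definition}

This is a numerical condition, and it is invariant under deformation. Here is a convenient criterion.

\begin{proposition}\label{prop:laurent}
Let $f$ be a Laurent polynomial in $n+1$ variables with nonnegative real coefficients, whose Newton polytope contains the origin in its interior. Suppose that for all $k$ the coefficient of $q^k$ in $\Pi$ is the constant term of $f^k$. Then $X$ is maximally unipotent.
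\end{proposition}

Fix a prime $\ell$. We call a cycle \emph{$\ell$-adically trivial} if its class in Jannsen's continuous \'etale cohomology \cite{Jan1}, with $\Q_\ell$-coefficients, vanishes over some finitely generated field of definition.

\begin{theorem}[Main theorem]\label{thm:main}
Assume that $X$ is maximally unipotent. Let $0<p<n$, let $\alpha\in\mathrm{CH}^p(Y)_\Q$ and $\beta\in \mathrm{CH}^{n-p}(Y)_\Q$, and put
$$\gamma:=\alpha\cdot\beta-\deg(\alpha\cdot\beta)\,o_Y .$$
\begin{enumerate}
\item The zero-cycle $\gamma$ is $\ell$-adically trivial.
\item If the Chow motive of $X$ is finite-dimensional in the sense of Kimura, then $\gamma=0$ in $\mathrm{CH}_0(Y)_\Q$.
\item If $X$ is the zero locus of a regular section of a globally generated homogeneous vector bundle on a flag variety $G/P$, then $\gamma=0$ in $\mathrm{CH}_0(Y)_\Q$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the motive of $Y$, and $\alpha,\beta$ need not come from $X$. When (2) or (3) applies, intersecting with $h$ shows that $o_Y$ is the class of any point on any rational curve in $Y$.

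\begin{corollary}\label{cor:ex}
Let $X$ be a product, of dimension at least three, of manifolds of the following kinds:
\begin{itemize}
\item Fano threefolds with very ample anticanonical bundle;
\item moduli spaces of stable rank two bundles with fixed determinant of odd degree on curves of genus at least two;
\item toric Fano manifolds and Grassmannians.
\end{itemize}
Then Question \ref{q:BV} has a positive answer for every smooth anticanonical divisor of $X$.
\end{corollary}

\begin{proof}
Each factor has a Laurent polynomial as in Proposition \ref{prop:laurent}. One takes a Minkowski polynomial for the threefolds \cite{CCGK}, a graph potential for the moduli spaces \cite{BGM}, and the standard potentials in the last two cases \cite{Giv2,MR}. For a product one adds these polynomials in disjoint variables, since the unregularized quantum period is multiplicative \cite{CCGK}. The motive of each factor lies in the tensor category generated by curves \cite{GG,dB}. Hence the motive of $X$ is finite-dimensional \cite{Kim}, and Theorem \ref{thm:main}(2) applies.
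\end{proof}

We do not settle Question \ref{q:BV} for all anticanonical divisors. Mirror symmetry suggests that every Fano manifold is maximally unipotent, but we do not prove this. Moreover, passing from (1) to the Chow group requires a finiteness property of $X$, which we now discuss.

\subsection{Relation to the Bloch--Beilinson conjecture}
One expects $\ell$-adically trivial cycles to be rationally trivial. This is a strong form of the Bloch--Beilinson conjecture \cite{Jan2}, and it would turn (1) into a statement about $\mathrm{CH}_0(Y)_\Q$. The conjectural filtration alone gives no direct answer to Question \ref{q:BV}, because the question concerns a multiplicative \emph{splitting} of that filtration.

Our proof needs only that finitely many Gromov--Witten correspondences on $X$ generate a finite-dimensional algebra. This holds if the homologically trivial self-correspondences of $X$ form a nilpotent ideal, as the Bloch--Beilinson conjecture predicts. So for maximally unipotent $X$, that conjecture does imply a positive answer to Question \ref{q:BV}; see Theorem \ref{thm:general}.

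\subsection{Sketch of the main idea of the proof}
To each cycle $\alpha$ on $Y$ we attach a hypergeometric series $W(\alpha)=\alpha+O(q)$. These series solve a linear differential equation with rational coefficients, and $\Pi$ is a component of $W(1)$.

We then localize on the graph space of $X$, as in the proofs of the mirror theorem \cite{Giv1,LLY,Ber}. All points of a rational curve in $Y$ are rationally equivalent, so our integrals can be given values in $\mathrm{CH}_0(Y)_\Q$ instead of $\Q$. This yields a relation
$$\langle W(\alpha),W(\beta)\rangle=\langle W(x),W(1)\rangle ,$$
where the pairing takes values in zero-cycles, and $x$ is a zero-cycle depending rationally on $q$, with $x(0)=\alpha\cdot\beta$.

For example, let $X=\PP^{n+1}$ and let $\alpha,\beta$ be homologically trivial. The relation then reads $\alpha\cdot\beta=\Pi(q)\,\alpha\cdot\beta$, which recovers Voisin's vanishing. In general we continue the relation analytically along the path of Definition \ref{def:mum} and compare the coefficients of $q^0(\log q)^n$.

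\subsection{Outline}
In \S\ref{sec:back} we recall the quantum product on the Chow ring, define the hypergeometric series and verify the finiteness property. In \S\ref{sec:rel} we prove the quadratic relation, which holds in the Chow ring for every Fano manifold. The main theorem is proved in \S\ref{sec:proof}, and Proposition \ref{prop:laurent} in the appendix.

\subsection{Notation and convention}
We work over $\C$. We write $A^*$ and $A_*$ for Chow groups with rational coefficients, and use the intersection theory of \cite{Ful,EG}. For $u\in A^*(Y)$, the coefficient of $[Y]$ in $u$ is $\rk u$, and the component of $u$ in $A_0(Y)$ is $\{u\}_0$. We put $L=\mathcal O_X(Y)$ and fix an equation $s\in H^0(X,L)$ of $Y$. Fano manifolds are rationally connected \cite{KMM}, so $A_0(X)=\Q$.

\section{Background on Gromov--Witten theory}\label{sec:back}

\subsection{The quantum product on the Chow ring}
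The space $\M_{0,m}(X,k)$ has virtual dimension $n-2+k+m$. The splitting and forgetful axioms hold for its virtual class in the Chow group \cite{BM,Beh}. For $a,b\in A^*(X)$ and $k\geq0$, put
$$(a*b)_k:=\ev_{3*}\big(\ev_1^*a\cdot \ev_2^*b\cap[\M_{0,3}(X,k)]^{\vir}\big).$$
This class has codimension $\operatorname{codim}a+\operatorname{codim}b-k$, and $(a*b)_0=a\cdot b$. Put $S_0(a):=a$, and for $k\geq1$ put
$$S_k(a):=\ev_{2*}\Big(\frac{\ev_1^*a}{z-\psi_2}\cap[\M_{0,2}(X,k)]^{\vir}\Big)\in A^*(X)[z^{-1}].$$

On $\M_{0,3}(X,k)$, the class $\psi_3$ is the boundary divisor that separates the third marking from the other two. Writing $z/(z-\psi_3)=1+\psi_3/(z-\psi_3)$, we get
\begin{equation}\label{eq:trr}
z\,\ev_{3*}\Big(\frac{\ev_1^*a\cdot \ev_2^*b}{z-\psi_3}\cap[\M_{0,3}(X,k)]^{\vir}\Big)=\sum_{l=0}^kS_{k-l}\big((a*b)_l\big).
\end{equation}
For $b=h$, the divisor equation turns this into
\begin{equation}\label{eq:qde}
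(h+kz)S_k(a)=\sum_{l=0}^kS_{k-l}\big((h*a)_l\big).
\end{equation}
By the string equation, $S_k(1)$ is the push-forward of $1/(z(z-\psi))$ from $\M_{0,1}(X,k)$ when $k\geq1$.

\subsection{Hypergeometric series}
For $m\geq0$ let $\Gamma_m(z):=\prod_{j=1}^m(h+jz)$.

\begin{definition}
For $a\in A^*(X)$, an integer $w\geq0$, and $\alpha\in A^*(Y)$, put
\begin{align*}
V^w(a)&:=\sum_{k\geq0}q^k\,\Gamma_{k+w}\,i^*S_k(a),\\
W(\alpha)&:=\alpha+\sum_{k\geq1}q^k\,\Gamma_{k-1}\,i^*S_k(i_*\alpha).
\end{align*}
For $u,v\in A^*(Y)[z^{\pm1}][[q]]$, put $\langle u,v\rangle:=\{u(z)\cdot v(-z)\}_0$.
\end{definition}

Give $z$ degree one and $q$ degree zero. Then $V^w(a)$ is homogeneous of degree $\operatorname{codim}a+w$, and $W(\alpha)$ is homogeneous of degree $\operatorname{codim}\alpha$. We extend $V^w$ and $W$ linearly over $\Q[[q]]$.

\begin{lemma}\label{lem:rel}
The following relations hold, with $w\geq1$ in the first:
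\begin{align}
V^w(a)-\sum_{l\geq0}q^l\,V^{w+l-1}\big((h*a)_l\big)&=wz\,V^{w-1}(a),\label{eq:r1}\\
V^0(a)-\sum_{l\geq1}q^l\,V^{l-1}\big((h*a)_l\big)&=W(i^*a),\label{eq:r2}\\
(h+zq\partial_q)\,W(\alpha)&=V^0(i_*\alpha).\label{eq:r3}
\end{align}
In particular $W(1)=V^0(1)$.
\end{lemma}

\begin{proof}
For \eqref{eq:r1}, multiply \eqref{eq:qde} by $\Gamma_{k+w-1}$ and restrict to $Y$. For \eqref{eq:r2}, multiply \eqref{eq:qde} by $\Gamma_{k-1}$ when $k\geq1$, and use $(h*a)_0=i_*i^*a$. The constant terms in $q$ are both $i^*a$. Relation \eqref{eq:r3} follows from $i^*i_*\alpha=h\alpha$. Finally, $(h*1)_l=0$ for $l\geq1$.
\end{proof}

\subsection{A finiteness property}
Let $\sim$ be an adequate equivalence relation on cycles, at least as fine as homological equivalence. Write $\bar A^*=A^*/\!\sim$. The operations above are given by correspondences, so they descend to $\bar A^*$.

\begin{definition}
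We call $(X,\sim)$ \emph{finite} if the operators $a\mapsto (h*a)_l$, for $0\leq l\leq n+2$, generate a finite-dimensional subalgebra of $\operatorname{End}_\Q\bar A^*(X)$.
\end{definition}

This is automatic for homological equivalence.

\begin{lemma}\label{lem:finite}
The pair $(X,\sim)$ is finite if the homologically trivial classes form a nilpotent ideal in the algebra of correspondences $\bar A^*(X\times X)$. It is finite in each of the following cases:
\begin{enumerate}
\item $\sim$ is $\ell$-adic triviality;
\item $\sim$ is rational equivalence and $X$ has finite-dimensional motive;
\item $\sim$ is rational equivalence and $X$ is as in Theorem \ref{thm:main}(3).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a finitely generated algebra of correspondences, and let $J\subset R$ be the ideal of homologically trivial elements. It has finite codimension, so it is finitely generated. Hence each $J^m/J^{m+1}$ is finite-dimensional, and so is $R$ if $J$ is nilpotent.

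(1) The Hochschild--Serre filtration $F^\bullet$ on continuous cohomology is compatible with products, pull-backs and push-forwards. Homologically trivial cycles have class in $F^1$ \cite{Jan1,Jan2}. A composite of $m$ homologically trivial correspondences therefore has class in $F^m$, and $F^m=0$ on the groups in question once $m>4(n+1)$.

(2) The homologically trivial endomorphisms of a finite-dimensional motive form a nilpotent ideal \cite{Kim,AK}. Apply this to $\bigoplus_{|j|\leq n+1}\mathfrak h(X)(j)$. This suffices, because all partial composites of a nonzero composite of homogeneous correspondences have degree between $-n-1$ and $n+1$.

(3) Let $\mathcal E$ be the bundle, let $B=H^0(G/P,\mathcal E)$, and let $\mathcal X\to B$ be the universal zero locus. There are finitely many $G$-orbits in $G/P\times G/P$, and each is a finite union of affine spaces. Over each orbit, $\mathcal X\times_B\mathcal X$ is a vector bundle. Hence $A_*(\mathcal X\times_B\mathcal X)$ is finite-dimensional. This remains true over the open set of $B$ where the fibres are smooth Fano manifolds of the expected dimension. The restrictions to $X\times X$ of the relative correspondences over this open set form a finite-dimensional algebra. It contains our operators, since virtual classes commute with base change.
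\end{proof}

\section{A quadratic relation from the graph space}\label{sec:rel}

In this section $X$ is any Fano manifold with a smooth anticanonical divisor $Y$, and we work modulo rational equivalence.

\subsection{The graph space}
Let $T=\C^*$ act on $\PP^1$ with fixed points $0$ and $\infty$, and let $z$ be the tangent weight at $0$. The graph space
$$G_m(k):=\M_{0,m}\big(X\times\PP^1,(k,1)\big)$$
has virtual dimension $n+1+k+m$. The domain of a stable map in it consists of a \emph{main component}, identified with $\PP^1$, and of trees attached to it, called \emph{tails}. We write $f$ for the map to $X$, $f_0$ for its restriction to the main component, and $d_t$ for the degree of the tail at $t\in\PP^1$. If there is no tail at $t$, then $d_t=0$. The $j$th marking gives maps $\ev_j$ to $X$ and $u_j$ to $\PP^1$.

At a $T$-fixed point, all tails and markings lie over $0$ and $\infty$, and $f_0$ is constant. We denote its value by $\ev$.

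The next lemma is a form of the usual map from the graph space to a space of polynomials \cite{Giv1,LLY}.

\begin{lemma}\label{lem:N}
There is a $T$-equivariant line bundle $\mathcal N$ on $G_m(k)\times\PP^1$, of degree $k$ along $\PP^1$, with an invariant section $\sigma$, such that:
\begin{enumerate}
\item over a point with $f_0(\PP^1)\subset Y$ the section $\sigma$ vanishes identically, and over any other point its divisor is $f_0^*Y+\sum_td_t[t]$;
\item over a fixed locus, $\mathcal N=\ev^*L\boxtimes\mathcal O(d_0[0]+d_\infty[\infty])$, and $\sigma$ is the product of $\ev^*s$ and the canonical section.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho:\mathcal C\to G_m(k)\times\PP^1$ be the map from the universal curve that contracts the tails. Each node $e$ of a fibre cuts off a subtree not containing the main component. Let $d_e$ be its degree. On the versal deformation of the curve, this subtree sweeps out a Cartier divisor $D_e$. The pull-backs of the line bundles $\mathcal O(\sum_ed_eD_e)$ and of their canonical sections glue to a line bundle $\mathcal O(\mathcal D)$ on $\mathcal C$ with a section $1_{\mathcal D}$.

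The bundle $f^*L(\mathcal D)$ has degree zero on every component of every tail. It is therefore of the form $\rho^*\mathcal N$, and $f^*s\otimes1_{\mathcal D}$ descends to a section $\sigma$. Both assertions follow by restriction to the main component.
\end{proof}

Let $Z\subset G_m(k)$ be the closed locus where $f_0(\PP^1)\subset Y$.

\begin{lemma}\label{lem:int}
There is a $\Q[z]$-linear map $\int:A^T_*(Z)\to A_0(Y)[z]$ that vanishes on classes of positive dimension and sends the push-forward of $\eta\in A_*(Z^T)$ to $\{\ev_*\eta\}_0$.
\end{lemma}

\begin{proof}
To a $\C$-point of $Z$ assign the class of $f_0(t)$ in $A_0(Y)$, which does not depend on $t\in\PP^1$. This assignment is $T$-invariant. So it is also defined on the points of
$$Z_N=\big(Z\times(\C^{N+1}\setminus0)\big)/T,$$
which is a Zariski locally trivial bundle over $\PP^N$ with fibre $Z$.

We check that it respects rational equivalence. Take a map from a smooth projective curve $B$ to $Z_N$, and a principal divisor on $B$. Trivialize the induced $T$-torsor on an open set containing the support of the divisor. Choose $t\in\PP^1$ such that none of the finitely many curves over this support has a tail at $t$. Evaluation at $t$ is a morphism to $Y$ near the support, and it extends to $B$. It pushes the principal divisor forward to zero. We thus obtain maps $e_N:A_0(Z_N)\to A_0(Y)$, compatible with the inclusions $Z_N\subset Z_{N+1}$.

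Choose the action on $\C^{N+1}$ so that $z$ restricts to the hyperplane class. A class $\xi\in A^T_{-N}(Z)$ with $N\geq0$ restricts to a zero-cycle $\xi_N$ on $Z_N$, and we put $\int\xi=e_N(\xi_N)z^N$. In positive dimension we put $\int\xi=0$. This is $\Q[z]$-linear, because $Z_N$ is a hyperplane section of $Z_{N+1}$ and $z$ restricts to zero on $Z_0=Z$. The last assertion is now immediate.
\end{proof}

\subsection{Two markings on $Y$}\label{subsec:two}
Fix homogeneous classes $\alpha,\beta\in A^*(Y)$ whose codimensions add up to $n$, and put
$$a=i_*\alpha,\qquad b=i_*\beta,\qquad c=i_*(\alpha\cdot\beta).$$
We will require two markings to map to $Y$, and the curve to be tangent to $Y$ when they collide. Tangency conditions of this kind go back to Gathmann \cite{Gat}.

Let $\mathcal M$ be $G_2(k)$ or $\M_{0,3}(X,k)$, with $k\geq1$. Forgetting the second marking exhibits $\mathcal M$ as a universal curve, with universal map $\ev_2$. Let $D\subset\mathcal M$ be the section given by the first marking. On $\mathcal M'=\ev_1^{-1}(Y)$, the section $\ev_2^*s$ vanishes along $D$. Hence it comes from a section $s'$ of $\ev_2^*L(-D)$. Let $\mathcal M''\subset\mathcal M'$ be the zero locus of $s'$. Both $\ev_1$ and $\ev_2$ map $\mathcal M''$ to $Y$, so we can define
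$$\Theta:=\ev_1^*\alpha\cdot\ev_2^*\beta\cap c_1^{\mathrm{loc}}\big(\ev_2^*L(-D),s'\big)\cap i^![\mathcal M]^{\vir}\in A_*(\mathcal M'').$$
On $G_2(k)$ this class is $T$-equivariant. By additivity of intersection with pseudo-divisors, the push-forward of $\Theta$ to $\mathcal M$ is
\begin{equation}\label{eq:theta}
\big(\ev_1^*a\cdot\ev_2^*b-D\cdot\ev_1^*c\big)\cap[\mathcal M]^{\vir}.
\end{equation}

\begin{lemma}\label{lem:div}
Over every point of $G_2(k)''$, the section $\sigma$ vanishes on the divisor $[u_1]+[u_2]$ of $\PP^1$.
\end{lemma}

\begin{proof}
A point of $G_2(k)''$ is a map in $G_1(k)$ whose marking $p_1$ goes to $Y$, together with a zero $p_2$ of the section $s'$ of $f^*L(-p_1)$. We may assume that $f_0(\PP^1)\not\subset Y$. As there is only one marking, stability forces every tail to have positive degree. Both $p_1$ and $p_2$ map to $Y$, so Lemma \ref{lem:N}(1) shows that $\sigma$ vanishes at $u_1$ and at $u_2$.

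It remains to show that $\sigma$ vanishes twice at $t$ when $u_1=u_2=t$. If there is no tail at $t$, then $p_1=p_2$, and $f_0^*s$ vanishes twice there. The claim is also clear if $d_t\geq2$, or if $d_t=1$ and $f_0(t)\in Y$.

Suppose that $d_t=1$ and $f_0(t)\notin Y$. A contracted component of the tail would have to carry $p_1$ and map to $f_0(t)$, so there is none. Thus the tail is irreducible of degree one and does not map into $Y$. The only zero of $f^*s$ on it is a simple zero at $p_1$. Then $s'$ has no zero on the tail, so this case does not occur.
\end{proof}

\subsection{Localization analysis}\label{subsec:loc}
We will use two vector bundles, each with the section induced by $\sigma$. Let $\mathrm{pr}$ be the projection along $\PP^1$.
\begin{enumerate}
\item[(A)] On $G_1(k)$, with $k\geq0$, take $\mathcal P=\mathrm{pr}_*\mathcal N$. It has rank $k+1$.
\item[(B)] On the reduced stack $G_2(k)''_{\mathrm{red}}$, with $k\geq1$, take $\mathcal P=\mathrm{pr}_*\mathcal N(-u_1-u_2)$. It has rank $k-1$, and $\sigma$ is a section of it by Lemma \ref{lem:div}.
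\end{enumerate}
In both cases the localized top Chern class $c^{\mathrm{loc}}_{\mathrm{top}}(\mathcal P,\sigma)$ takes values in $A^T_*(Z)$. All our refined operations commute with proper push-forward. So we may apply them term by term to the virtual localization formula \cite{GP}.

\subsubsection{Fixed loci}
A fixed locus is a fibre product $M_0\times_XM_\infty$. If $m_0$ markings lie over $0$, then $M_0=\M_{0,m_0+1}(X,d_0)$. It contributes the factor $1/(z(z-\psi))$ to the inverse Euler class of the virtual normal bundle, where $\psi$ is taken at the node. In the unstable cases $(d_0,m_0)=(0,0)$ and $(0,1)$ we have $M_0=X$, and the factors are $1$ and $1/z$. The same holds over $\infty$, with $-z$ in place of $z$.

In what follows, each insertion restricts to a class on $M_0$ or on $M_\infty$. Let $C_0$ be the virtual class of $M_0$, multiplied by its insertions and by the factor just described. Define $C_\infty$ in the same way.

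\subsubsection{The localized Chern class}
Let $r_0$ and $r_\infty$ be the orders of vanishing imposed on $\sigma$ at $0$ and $\infty$. They are zero in case (A), and equal to $m_0$ and $m_\infty$ in case (B). By Lemma \ref{lem:N}(2), the bundle $\mathcal P$ restricts to a sum of line bundles with first Chern classes
$$\ev^*h+jz,\qquad -(d_\infty-r_\infty)\leq j\leq d_0-r_0 .$$
If $j=0$ occurs, then $\sigma$ is the section $\ev^*s$ of that summand. The localized Chern class is then $\Gamma_{d_0-r_0}(z)\,\Gamma_{d_\infty-r_\infty}(-z)\,i^!$. If $j=0$ does not occur, then $\sigma=0$. In that case $\ev$ already maps to $Y$, and the localized Chern class is the ordinary one.

\subsubsection{Total contribution}
Define the \emph{end factor} at $0$, an element of $A^*(Y)[z^{\pm1}]$, to be
\begin{equation}\label{eq:end}
\begin{cases}
\Gamma_{d_0-r_0}(z)\,i^*\ev_*C_0&\text{if } d_0\geq r_0,\\
\ev_*C_0&\text{if } d_0=r_0-1,\\
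\ev_*C_0/(h-z)&\text{if } d_0=r_0-2.
\end{cases}
\end{equation}
In the last two lines $C_0$ is supported over $Y$, and the push-forward is to $Y$. This is clear if $d_0=0$. For $(d_0,r_0)=(1,2)$ it follows from Lemma \ref{lem:div} with $k=1$. Define the end factor at $\infty$ in the same way, with $-z$ in place of $z$.

Since $k\geq r_0+r_\infty-1$, at most one of $d_0-r_0$ and $d_\infty-r_\infty$ is negative. The description of $\mathcal P$ therefore shows that the contribution of a fixed locus, pushed forward to $Y$, is the product of its two end factors.

\subsection{Auxiliary cycles}

\begin{proposition}\label{prop:van}
If $y\in A^j(X)$, $w\geq 0$ and $j+w<n$, then $\langle V^w(y),W(1)\rangle=0$.
\end{proposition}

\begin{proof}
Let $\mathcal N_0$ be the restriction of $\mathcal N$ to $G_1(k)\times\{0\}$. In case (A), consider
$$\ev_1^*y\cdot u_1^*[0]\cdot\prod_{m=1}^w\big(c_1(\mathcal N_0)+mz\big)\cap c^{\mathrm{loc}}_{\mathrm{top}}(\mathcal P,\sigma)\cap[G_1(k)]^{\vir}.$$
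This class has dimension $n-j-w>0$, so its integral in the sense of Lemma \ref{lem:int} is zero.

The class $u_1^*[0]$ restricts to $z$ if the marking lies over $0$, and to zero otherwise. The class $c_1(\mathcal N_0)$ restricts to $\ev^*h+d_0z$. So the end factor at $0$ is $\Gamma_{d_0+w}\,i^*S_{d_0}(y)$. The end factor at $\infty$ is the coefficient of $q^{d_\infty}$ in $V^0(1)=W(1)$, with $-z$ in place of $z$. Hence the integral is the coefficient of $q^k$ in $\langle V^w(y),W(1)\rangle$.
\end{proof}

\begin{proposition}\label{prop:quad}
With the notation of \S\ref{subsec:two}, put
$$y_l:=(a*b)_l-(h*c)_l\in A^{n+2-l}(X).$$
There is a zero-cycle $x_1\in A_0(Y)$ such that
\begin{equation}\label{eq:quad}
\langle W(\alpha),W(\beta)\rangle=\Big\langle W(\alpha\cdot\beta)+q\,W(x_1)+\sum_{l=2}^{n+2}q^l\,V^{l-2}(y_l),\ W(1)\Big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
For $k\geq1$, consider in case (B) the class
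$$\Xi_k:=u_1^*[0]\cap c^{\mathrm{loc}}_{\mathrm{top}}(\mathcal P,\sigma)\cap\Theta .$$
Its dimension is $(n+3+k)-2-n-(k-1)-1=1$. Therefore $\int\Xi_k=0$. Only the fixed loci with the first marking over $0$ contribute, and they are of two types.

\emph{Type I: the second marking lies over $\infty$.} These loci do not meet $D$, so $\Theta$ imposes the two conditions separately. By \eqref{eq:end}, the end factors are the coefficients of $W(\alpha)(z)$ and of $-z^{-1}W(\beta)(-z)$. The total contribution is the coefficient of $q^k$ in $-z^{-1}\langle W(\alpha),W(\beta)\rangle$.

\emph{Type II: both markings lie over $0$.} The end factor at $\infty$ is the coefficient of $q^{d_\infty}$ in $W(1)(-z)$. Write the end factor at $0$ as $z^{-1}K_{d_0}$. We compute it in three cases.
\begin{itemize}
\item If $d_0=0$, the fixed locus lies in $D$, and $\mathcal O(D)$ has weight $z$ on it. Thus $\ev_*C_0=z^{-1}(h-z)\,\alpha\cdot\beta$, and $K_0=\alpha\cdot\beta$.
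\item If $d_0=1$, the class $\Theta$ on $\M_{0,3}(X,1)''$ has dimension zero. So $K_1$ is the zero-cycle $x_1:=\ev_{3*}\Theta\in A_0(Y)$.
\item If $d_0=d\geq2$, then $K_d=\Gamma_{d-2}\,i^*R_d$. Here $R_d\in A^*(X)[z^{-1}]$ denotes the push-forward of $z\Theta/(z-\psi_3)$ from $\M_{0,3}(X,d)''$ under $\ev_3$.
\end{itemize}
Put $K=\sum_dq^dK_d$. The total contribution of type II is the coefficient of $q^k$ in $z^{-1}\langle K,W(1)\rangle$.

The vanishing of $\int\Xi_k$ now gives
$$\langle W(\alpha),W(\beta)\rangle=\langle K,W(1)\rangle$$
in every positive degree in $q$. In degree zero both sides equal $\alpha\cdot\beta$. It remains to show that $K$ is the first argument on the right of \eqref{eq:quad}.

For $d\geq1$, formulas \eqref{eq:theta} and \eqref{eq:trr}, followed by \eqref{eq:qde} for $c$, give
$$R_d=\sum_{l=0}^dS_{d-l}\big((a*b)_l\big)-zS_d(c)=\big(h+(d-1)z\big)S_d(c)+\sum_{l=1}^dS_{d-l}(y_l).$$
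Here we used $y_0=0$, which holds for dimension reasons. Also for dimension reasons, $S_1(c)\in z^{-1}A_0(X)$. Hence $i^*S_1(c)=0$ and $i_*x_1=R_1=y_1$. The first of these equalities shows that the coefficients of $q^1$ agree. For $d\geq2$, the second gives
$$K_d=\Gamma_{d-1}\,i^*S_d(c)+\Gamma_{d-2}\,i^*S_{d-1}(i_*x_1)+\sum_{l=2}^d\Gamma_{d-2}\,i^*S_{d-l}(y_l).$$
The terms on the right are the coefficients of $q^d$ in $W(\alpha\cdot\beta)$, in $qW(x_1)$ and in $q^lV^{l-2}(y_l)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

From now on $(X,\sim)$ is finite, and all classes are taken in $\bar A^*$.

\subsection{A differential equation with rational coefficients}\label{subsec:ode}
Call a pair of finite-dimensional graded subspaces $E_X\subset\bar A^*(X)$ and $E\subset\bar A^*(Y)$ \emph{closed} if
$$1\in E_X,\qquad (h*E_X)_l\subset E_X\ \text{for all } l,\qquad i^*E_X\subset E,\qquad i_*E\subset E_X .$$
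Any finite set of homogeneous classes on $X$ and $Y$ lies in a closed pair. Indeed, let $E_X$ be generated under the operators $(h*-)_l$ by $1$, the given classes on $X$, and the push-forwards of the given classes on $Y$. Let $E$ be spanned by $i^*E_X$ and the given classes on $Y$.

Fix a closed pair, and let $\mathcal O\subset\Q(q)$ be the ring of rational functions regular at $0$. We have $hE=i^*i_*E\subset E$. By \eqref{eq:qde} and induction on $k$, each $S_k$ maps $E_X$ into $E_X[z^{-1}]$. So $W(\alpha)$ has coefficients in $E$ for $\alpha\in E$.

\begin{lemma}\label{lem:rational}
Let $y\in E_X^j$ and $w\geq0$.
\begin{enumerate}
\item $V^w(y)$ is an $\mathcal O[z]$-linear combination of series $W(\alpha)$ with $\alpha\in E$.
\item If $j+w=n$, then $\langle V^w(y),W(1)\rangle=\langle W(x),W(1)\rangle$ for some $x\in E^n\otimes\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geq0$, define an $\mathcal O$-linear map $v_m$ on $E_X^{\leq m}\otimes\mathcal O$ by $v_m(y)=V^{m-j}(y)$ for $y\in E_X^j$. Let $U_m$ be the operator $\sum_lq^l(h*-)_l$, followed by projection to codimension at most $m$. Relations \eqref{eq:r1} and \eqref{eq:r2} say that, for $y\in E_X^j$,
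$$v_m\big((1-U_m)y\big)=\begin{cases}(m-j)\,z\,v_{m-1}(y)&\text{if } j<m,\\ W(i^*y)&\text{if } j=m.\end{cases}$$
At $q=0$ the operator $U_m$ is nilpotent, so $1-U_m$ is invertible over $\mathcal O$. Assertion (1) follows by induction on $m$. For (2), take $m=n$. The terms containing $v_{n-1}$ pair to zero with $W(1)$, by Proposition \ref{prop:van}.
\end{proof}

Set $z=1$, and regard $W$ as an element of $\operatorname{End}(E)[[q]]$ with constant term the identity. Put
$$\Phi:=e^{h\log q}\,W .$$
By \eqref{eq:r3} and Lemma \ref{lem:rational}(1),
\begin{equation}\label{eq:ode}
q\,\partial_q\Phi=\Phi\,\mathsf A\qquad\text{for some }\mathsf A\in\operatorname{End}(E)\otimes\mathcal O .
\end{equation}
This equation has a regular singular point at $0$, so $W$ converges there. Continuation along a closed path that avoids $0$ and the poles of $\mathsf A$ replaces $\Phi$ by $g\Phi$, for a constant $g\in\mathrm{GL}(E_\C)$.

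Since $W(1)=V^0(1)$, we have $\Pi=\rk\Phi(1)$. Its continuation is
\begin{equation}\label{eq:log}
\rk\big(g\Phi(1)\big)=\frac{\rk(g\,h^n)}{n!}(\log q)^n+O(|\log q|^{n-1}).
\end{equation}
Taking homological equivalence for $\sim$ proves the assertions made before Definition \ref{def:mum}.

Let $\epsilon$ act on $E^j$ by $(-1)^j$. Define a bilinear map on $E_\C$ by
$$B(u,v):=\{u\cdot\epsilon v\}_0\in\bar A_0(Y)\otimes\C .$$

\begin{proposition}\label{prop:lead}
Let $\alpha\in E^{n-j}$ and $\beta\in E^j$. Assume that the closed pair also contains the classes $\alpha\cdot\beta$, $x_1$ and $y_l$ of Proposition \ref{prop:quad}. Then every monodromy transformation $g$ of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:lead}
(-1)^j\binom nj\,B\big(g(h^j\alpha),\,g(h^{n-j}\beta)\big)=B\big(g(\alpha\cdot\beta),\,g(h^n)\big).
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{prop:quad} and Lemma \ref{lem:rational}(2) give
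$$\langle W(\alpha),W(\beta)\rangle=\langle W(x),W(1)\rangle$$
for some $x\in E^n\otimes\mathcal O$ with $x(0)=\alpha\cdot\beta$. By homogeneity, $W(\beta)|_{z=-1}=(-1)^j\epsilon W(\beta)|_{z=1}$. Also $B(e^{h\log q}u,e^{h\log q}v)=B(u,v)$. So the relation becomes
$$(-1)^jB(\Phi\alpha,\Phi\beta)=B(\Phi x,\Phi1).$$
This is an identity of analytic functions with values in a finite-dimensional vector space. Since $x$ is rational in $q$, analytic continuation gives
$$(-1)^jB(g\Phi\alpha,g\Phi\beta)=B(g\Phi x,g\Phi1).$$
Both sides are polynomials in $\log q$ whose coefficients are power series in $q$. Their terms of order $q^0$ give
$$(-1)^jB\big(g\,e^{h\log q}\alpha,\ g\,e^{h\log q}\beta\big)=B\big(g(\alpha\cdot\beta),\ g\,e^{h\log q}\big).$$
We have $h^{j+1}\alpha=0$ and $h^{n-j+1}\beta=0$. Comparing the coefficients of $(\log q)^n$ yields \eqref{eq:lead}.
\end{proof}

\subsection{Statement of the general theorem and proof}

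\begin{theorem}\label{thm:general}
Assume that $X$ is maximally unipotent and that $(X,\sim)$ is finite. Then, for $0<j<n$, $\alpha\in A^{n-j}(Y)$ and $\beta\in A^j(Y)$, we have
$$\alpha\cdot\beta\sim\deg(\alpha\cdot\beta)\,o_Y .$$
\end{theorem}

\begin{proof}
Consider the $1$-cycles $C_1=h^{j-1}\alpha$ and $C_2=h^{n-j-1}\beta$. Choose one closed pair to which Proposition \ref{prop:lead} applies for each of the four pairs
$$(h^{n-1},h),\qquad (C_1,h),\qquad(C_2,h),\qquad(\alpha,\beta).$$
The path in Definition \ref{def:mum} can be taken to start and end at the same small positive number, and to avoid the poles of $\mathsf A$. Let $g$ be its monodromy. By \eqref{eq:log},
$$r:=\rk(g\,o_Y)\neq0 .$$
Put $\delta=\deg(h^n)$ and $B_0=B(g\,o_Y,g\,o_Y)$.

For $x\in E^n$ write $x^\circ=x-\deg(x)\,o_Y$. Since $A_0(X)=\Q$, we have $i_*x^\circ=0$. Hence $\Phi x^\circ=x^\circ$ is constant, and so $gx^\circ=x^\circ$. It follows that
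\begin{equation}\label{eq:B}
B\big(gx,\,g(h^n)\big)=\delta\,\big(\deg(x)\,B_0+r\,x^\circ\big).
\end{equation}

Let $C$ be one of $h^{n-1}$, $C_1$, $C_2$. Relation \eqref{eq:lead} for the pair $(C,h)$ reads
$$-n\,B\big(g(hC),g(h^n)\big)=B\big(g(hC),g(h^n)\big).$$
So both sides vanish, and \eqref{eq:B} gives
$$\deg(hC)\,B_0+r\,(hC)^\circ=0 .$$
For $C=h^{n-1}$ we have $(hC)^\circ=0$, so $B_0=0$. Taking $C=C_1$ and $C=C_2$, we conclude that $h^j\alpha$ and $h^{n-j}\beta$ are multiples of $o_Y$.

Finally, apply \eqref{eq:lead} to $(\alpha,\beta)$. Its left side is now a multiple of $B_0$, so it is zero. By \eqref{eq:B}, its right side is $\delta r\,(\alpha\cdot\beta)^\circ$. Thus $(\alpha\cdot\beta)^\circ$ vanishes in $\bar A_0(Y)\otimes\C$, and therefore in $\bar A_0(Y)$.
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:general} and the three cases of Lemma \ref{lem:finite}.

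\appendix
\section{Laurent polynomial mirrors}

We prove Proposition \ref{prop:laurent} by going once around the critical value at Galkin's conifold point \cite{Gal}.

Put $N=n+1$. After replacing the lattice of characters by a sublattice of finite index, we may assume that the exponents of $f$ generate it. The function $F(u)=f(e^{u_1},\dots,e^{u_N})$ on $\R^N$ is proper and has positive definite Hessian. So it has a unique critical point, which is a nondegenerate minimum. After rescaling the variables we may assume that this point is $u=0$. Neither operation changes the constant terms of the powers of $f$.

Let $\tau=F(0)$. For $\theta\in[-\pi,\pi]^N$ we have $|F(\sqrt{-1}\,\theta)|\leq\tau$, and $F(\sqrt{-1}\,\theta)=\tau$ only at $\theta=0$. For $\lambda>\tau$,
$$R(\lambda):=\lambda^{-1}\Pi(1/\lambda)=\frac1{(2\pi)^N}\int_{[-\pi,\pi]^N}\frac{d\theta}{\lambda-F(\sqrt{-1}\,\theta)} .$$
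The complement of a neighbourhood of $\theta=0$ contributes a function that is holomorphic at $\lambda=\tau$.

Choose holomorphic Morse coordinates $w$ near $u=0$, real on $\R^N$, such that $F=\tau+\sum w_j^2$. Write $du=\mu(w)\,dw$, where we may assume $\mu(0)>0$. Define a holomorphic germ $\nu$ by
$$\nu(\varrho^2)=\frac12\int_{S^{N-1}}\mu(\varrho\xi)\,d\xi .$$
At the origin, the cycle of integration is tangent to $\{w\in\sqrt{-1}\,\R^N\}$. We can therefore deform a small piece of it to a ball in that subspace. The deformation stays in the region $\operatorname{Re}F\leq\tau$, and the boundary stays away from $F=\tau$. So, up to a function holomorphic at $\tau$, we find that $(2\pi)^NR(\lambda)$ equals
$$\int_{|y|\leq\varepsilon}\frac{\mu(\sqrt{-1}\,y)\,dy}{\lambda-\tau+|y|^2}=\int_0^{\varepsilon^2}\frac{t^{N/2-1}\,\nu(-t)\,dt}{\lambda-\tau+t}.$$

Continuing this Cauchy integral once around $\tau$ adds a residue term. That term is a nonzero multiple of
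$$(\lambda-\tau)^{N/2-1}\,\nu(\lambda-\tau)=v'(\lambda),\qquad\text{where } v(\lambda):=\operatorname{vol}\{u\in\R^N: F(u)\leq\lambda\}.$$
The function $v$ is real analytic on $(\tau,\infty)$, because $F$ is proper and has no other critical point. Returning along the real axis, we obtain the continuation
$$\Pi(q)+\kappa\,\lambda\,v'(\lambda),\qquad \lambda=1/q,\quad \kappa\neq0 .$$

For large $\lambda$, the set $\{F\leq\lambda\}$ contains a ball whose radius is a fixed positive multiple of $\log\lambda$. So $v(\lambda)$ grows at least like $(\log\lambda)^{n+1}$. Hence $\lambda v'(\lambda)=dv/d\log\lambda$ is not $O((\log\lambda)^{n-1})$, and $X$ is maximally unipotent. \qed

\end{document}
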